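\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\sigma}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Star}{\operatorname{Star}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\begin{document}

\title{Cycle-Level Intersections on Toric Varieties via Normal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Thomas's theorem that a choice of
complements for a fan determines a commutative action of equivariant Cartier
divisors on the invariant cycles of the toric variety, lifting the action on
Chow groups. The complements supply a normal vector for each facet of each
cone, and a divisor acts by evaluation on these vectors. Two divisors commute
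because two parallelograms of lattice area one have opposite orientations.
The fan and the choice of complements are arbitrary. We also recover the
projection formula and, for simplicial fans, the ring structure on invariant
cycles.
\end{abstract}

\maketitle

\section{Introduction}

When a subvariety lies in the support of a Cartier divisor, the divisor has
to be moved before the two can be intersected, and the resulting cycle depends
on the move. Thomas \cite{Th} discovered that on a toric variety all these
moves can be prescribed at once, in such a way that successive intersections
do not depend on their order. Our purpose is to give a simpler proof of this.

We start with the statement. Let $X$ be the toric variety of a fan $\Sigma$ in
a lattice $N$, and let $M$ be the dual lattice. A \emph{choice of complements}
is a family of subspaces $\Psi(\s)\subseteq M_\Q$, for $\s\in\Sigma$, such that
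$$M_\Q=\Psi(\s)\oplus\s^\perp,\qquad
\Psi(\s)\subseteq\Psi(\tau)\ \text{ whenever $\s$ is a face of $\tau$}.$$
An inner product on $M_\Q$ provides such a family, and so does a generic
complete flag. Thomas's theorem says that every choice of complements
determines a bilinear product $D\cdot z$, of an equivariant $\Q$-Cartier
divisor with an invariant rational cycle, whose values are invariant rational
cycles and which behaves as follows:
\begin{enumerate}
\item The cycle $D\cdot z$ represents the usual intersection class in
$A_*(X)_\Q$.
\item If $D$ meets $z$ properly, then $D\cdot z=[D|_z]$.
\item For any two divisors, $D\cdot(E\cdot z)=E\cdot(D\cdot z)$.
\end{enumerate}

The difficulty lies in (3). In \cite[Section 6]{Th}, each coefficient of
$D\cdot(E\cdot[V(\s)])$ is written as a sum over two chains of cones. The two
terms are lifted to a common space, a count of lattice points shows that two
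scale factors equal the same lattice index, and two projections are then
written in coordinates so that the sum can be expanded and seen to be
symmetric. We keep only the reduction to two chains. By letting $\Psi$ act on
normal vectors instead of on local equations, we exhibit the contribution of
each chain to the \emph{commutator} as a $2\times2$ determinant. The two
determinants cancel, for the same reason that $\partial^2=0$ on cellular
chains. No index or projection has to be computed, and singular cones are
treated exactly like non-singular ones.

Several ingredients have appeared before. Pommersheim and Thomas \cite{PT}
take complements in $N_\Q$, as we shall. Fischer and Pommersheim \cite{FP}
describe the action by subtracting a lifted local equation, as in
(\ref{move}) below, and extend it to equivariant cycles; their proof of
commutativity invokes that of \cite{Th}. For balanced fans, the analogue of
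(3) is due to Allermann and Rau \cite[Proposition 3.7]{AR}. They also argue
through a lattice index, and they use the fact, needed here too, that
successive primitive normal vectors give a lattice basis. Closest to our
point of view is the work of Botero, Burgos Gil and Sombra
\cite[Section 3]{BBS}, who multiply weights on a Euclidean polyhedral complex
by piecewise affine functions through evaluation on unit normal vectors, and
prove that the product is symmetric on Minkowski cycles. When $\Psi$ comes
from an inner product, our normal vectors are positive multiples of theirs,
and we claim no novelty in that case. A general $\Psi$ comes from no inner
product. The point of our argument is that the area form of the lattice is all
that is needed.

Section 2 fixes notation. Section 3 defines the action and checks (1) and (2),
and Section 4 proves (3), which completes the proof of the theorem. Sections 5
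and 6 derive the projection formula and the ring structure of \cite{Th}. No
result of the papers just discussed is used in the proofs.

\section{Preliminaries}

The facts recalled here can be found in \cite[Sections 3.1, 3.3 and 5.1]{F2}.
A subscript $\Q$ indicates a tensor product with $\Q$, and spans are taken
over $\Q$.

For $\s\in\Sigma$, put $N_\s=N\cap\spn\s$ and $N(\s)=N/N_\s$. The cones of
$\Sigma$ containing $\s$ correspond bijectively to their images in
$N(\s)_\Q$, and these images form the fan $\Star(\s)$ of the orbit closure
$V(\s)$. The $[V(\s)]$ are a basis of the space $Z_*(X)_\Q$ of invariant
rational cycles. We write $\tau\to\s$ when $\s$ is a facet of $\tau$. In that
case $n_{\tau,\s}$ denotes the generator of $N_\tau/N_\s\cong\Z$ which lies in
the image of $\tau$.

By a \emph{divisor} we mean an equivariant $\Q$-Cartier divisor. A divisor $D$
amounts to a family of linear forms $d_\s:\spn\s\to\Q$, its local equations,
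compatible with restriction to faces. Each $m\in M_\Q$ gives a principal
divisor $\di(m)$, whose local equations are the restrictions of $m$. The
divisor $D$ meets $V(\s)$ properly exactly when $d_\s=0$. It then restricts to
$V(\s)$, and, with the sign convention of \cite{Th},
\begin{equation}\label{proper}\tag{2.1}
[D|_{V(\s)}]=\sum_{\tau\to\s}d_\tau(n_{\tau,\s})\,[V(\tau)].
\end{equation}
For any $D$, the usual intersection class of $D$ with $V(\s)$ is represented
by $[D'|_{V(\s)}]$, where $D'$ is any divisor which meets $V(\s)$ properly and
differs from $D$ by a principal divisor \cite[Section 2.3]{F1}.

\section{Normal Vectors and the Action}

Fix a choice of complements $\Psi$, and let $W_\s\subseteq N_\Q$ be the
annihilator of $\Psi(\s)$. The conditions on $\Psi$ become
$$N_\Q=W_\s\oplus\spn\s,\qquad
W_\tau\subseteq W_\s\ \text{ whenever $\s$ is a face of $\tau$}.$$
For $\tau\to\s$, the \emph{normal vector} $u_{\tau,\s}$ is the unique element
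of $W_\s$ which maps to $n_{\tau,\s}$ modulo $\spn\s$. Like every lift of
$n_{\tau,\s}$, it lies in $\spn\tau$. Define
\begin{equation}\label{action}\tag{3.1}
D\cdot[V(\s)]=\sum_{\tau\to\s}d_\tau(u_{\tau,\s})\,[V(\tau)],
\end{equation}
and extend linearly to $Z_*(X)_\Q$. The product is also linear in $D$.

\begin{prop}
The product (\ref{action}) has properties (1) and (2).
\end{prop}

\begin{proof}
Let $m$ be the unique element of $\Psi(\s)$ which restricts to $d_\s$. Then
$D-\di(m)$ meets $V(\s)$ properly. Since $m$ vanishes on $W_\s$, we have
$(d_\tau-m)(n_{\tau,\s})=d_\tau(u_{\tau,\s})$, so (\ref{proper}) gives
\begin{equation}\label{move}\tag{3.2}
D\cdot[V(\s)]=\bigl[(D-\di(m))|_{V(\s)}\bigr].
\end{equation}
This proves (1). If $D$ already meets $V(\s)$ properly, then $m=0$, which
proves (2).
\end{proof}

The form $d_\tau-m$ is what results from projecting $d_\tau$ to $\s^\perp$
along $\Psi(\s)$. Thus (\ref{move}) also shows that our product is the one
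defined in \cite[Section 4]{Th}.

\section{Commutativity}

We now come to property (3).

\begin{theorem}\label{comm}
For all divisors $D$, $E$ and all $\s\in\Sigma$,
$$D\cdot(E\cdot[V(\s)])=E\cdot(D\cdot[V(\s)]).$$
\end{theorem}

\begin{proof}
Both sides are combinations of those $[V(\tau)]$ for which $\s$ is a face of
$\tau$ of codimension two. Fix such a $\tau$, let $d$ and $e$ be the local
equations of $D$ and $E$ on $\tau$, and put $\omega(x,y)=e(x)d(y)-d(x)e(y)$.
The local equations on the faces of $\tau$ are restrictions of $d$ and $e$.
So, by (\ref{action}), the coefficient of $[V(\tau)]$ in the left side minus
the right side is
\begin{equation}\label{sum}\tag{4.1}
\sum_{\delta:\ \tau\to\delta\to\s}\omega(u_{\delta,\s},u_{\tau,\delta}).
\end{equation}

Because $W_\delta\subseteq W_\s$, all the vectors in this sum lie in the plane
$W_\s\cap\spn\tau$. Reduction modulo $\spn\s$ identifies this plane with
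$(N_\tau/N_\s)_\Q$. On it, the alternating form $\omega$ equals $c\det$ for
some $c\in\Q$, where $\det$ is taken in a basis of the lattice $N_\tau/N_\s$.

The image of $\tau$ in the plane is a strongly convex two-dimensional cone,
and the cones $\delta$ correspond to its two edges. For each edge,
$u_{\delta,\s}$ is the primitive vector along it, and $u_{\tau,\delta}$
represents the inward generator of the quotient lattice $N_\tau/N_\delta$.
Thus the pair becomes a lattice basis once a rational multiple of the first
vector is added to the second, and so
$\det(u_{\delta,\s},u_{\tau,\delta})=\pm1$. The cone lies to the left of one
of its edges and to the right of the other, so each sign occurs once. Hence
(\ref{sum}) equals $c-c=0$.
\end{proof}

\begin{ex}[A singular cone]
Let $N=\Z^2$ and $\s=0$, and let $\tau$ be generated by $(1,0)$ and $(1,2)$.
The two pairs $(u_{\delta,\s},u_{\tau,\delta})$ are
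$$\bigl((1,0),\,(s,1)\bigr)\qquad\text{and}\qquad
\bigl((1,2),\,(t,2t-1)\bigr),$$
where $s,t\in\Q$ record the choice of complements. Changing that choice shears
the two parallelograms, and their signed areas remain $1$ and $-1$. The
multiplicity of $\tau$, which is $2$, does not enter.
\end{ex}

\section{The Projection Formula}

Normal vectors also shorten the proof of \cite[Theorem 7.1]{Th}. The division
into cases below is essentially the one made there.

Let $f:X'\to X$ be a proper toric morphism, induced by a map of fans
$\phi:(N',\Sigma')\to(N,\Sigma)$. We use the following standard facts (see
\cite[Sections 3.3 and 3.4]{CLS}). Let $\s'\in\Sigma'$, and let $\s$ be the
smallest cone of $\Sigma$ containing $\phi(\s')$. The local equation of $f^*D$
on $\s'$ is $d_\s\circ\phi$. The map $f$ restricts to the toric morphism
$V(\s')\to V(\s)$ induced by $\bar\phi:N'(\s')\to N(\s)$. Since this morphism
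is proper, the support of $\Star(\s')$ is the full preimage of the support of
$\Star(\s)$. The cycle $f_*[V(\s')]$ is determined by $\bar\phi$. It is zero
if $\bar\phi$ is not injective. If $\bar\phi$ is injective, the cycle is
invariant exactly when the image of $\bar\phi$ has finite index $i(\s')$, and
it then equals $i(\s')[V(\s)]$.

\begin{theorem}
Let $\Psi'$ and $\Psi$ be choices of complements for $\Sigma'$ and $\Sigma$.
Suppose that $\phi^*\Psi(\s)\subseteq\Psi'(\s')$ whenever
$\phi(\s')\subseteq\s$ and the two cones have equal codimension. Then
$$f_*(f^*D\cdot[V(\s')])=D\cdot f_*[V(\s')]$$
for every divisor $D$ on $X$ and every $\s'$ for which the right side is
defined, that is, for which $f_*[V(\s')]$ is invariant. (If $f$ is dominant,
this is every $\s'$.)
\end{theorem}

\begin{proof}
Take $\s$ and $\bar\phi$ as above, and let $K$ be the kernel of $\bar\phi_\Q$.
For $\tau'\to\s'$, let $\tau$ be the smallest cone containing $\phi(\tau')$.
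The term $[V(\tau')]$ survives the push forward exactly when
$N'(\tau')\to N(\tau)$ is injective, and this requires
$K\subseteq\Q\,n_{\tau',\s'}$.

Suppose that $K\neq0$, so that the right side vanishes. If $\dim K>1$, no term
survives on the left. Let $K$ be a line. By properness it lies in the support
of $\Star(\s')$. It meets each cone of that fan in a face, since each is
mapped into a strongly convex cone. So the two halves of $K$ are rays of
$\Star(\s')$, and only the corresponding cones $\tau'_+$ and $\tau'_-$ can
contribute. They have the same span and are both mapped into $\s$. Hence they
carry the same local equation of $f^*D$, and
$f_*[V(\tau'_+)]=f_*[V(\tau'_-)]$. Their normal vectors are opposite, so the
two terms cancel.

Suppose that $K=0$. Then $\bar\phi_\Q$ is bijective, and it carries
$\Star(\s')$ to a subdivision of $\Star(\s)$. The surviving $\tau'$ are those
whose rays go to rays of $\Star(\s)$, and there is exactly one for each
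$\tau\to\s$. For such a pair, write $\bar\phi(n_{\tau',\s'})=t\,n_{\tau,\s}$
with $t>0$. Since $N(\tau)=N(\s)/\Z n_{\tau,\s}$, and likewise for $\tau'$, we
have $i(\s')=t\,i(\tau')$. The hypothesis on the complements gives
$\phi(W_{\s'})\subseteq W_\s$, so $\phi(u_{\tau',\s'})=t\,u_{\tau,\s}$. The
coefficient of $[V(\tau)]$ on the left is therefore
$$i(\tau')\,d_\tau(\phi(u_{\tau',\s'}))=i(\s')\,d_\tau(u_{\tau,\s}),$$
which is its coefficient on the right.
\end{proof}

\section{The Ring of Cycles for Simplicial $\Sigma$}

Finally, we pass from the action to a ring. The argument is that of
\cite[Section 8]{Th}, and we include it for completeness.

\begin{theorem}
If $\Sigma$ is simplicial, then $Z_*(X)_\Q$ is a commutative $\Q$-algebra with
identity $[X]$, in which multiplication by the cycle $[D]$ of a divisor is the
operator $D\cdot{}$.
\end{theorem}

\begin{proof}
Let $\rho_1,\dots,\rho_r$ be the rays of $\Sigma$. As $\Sigma$ is simplicial,
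the divisors have a basis $D_1,\dots,D_r$, where the local equations of $D_i$
take the value $1$ on the primitive vector of $\rho_i$ and vanish on the other
rays. By Theorem \ref{comm}, letting $Y_i$ act as $D_i\cdot{}$ makes
$Z_*(X)_\Q$ a module over $R=\Q[Y_1,\dots,Y_r]$.

If $\tau\to\s$ and $\rho_i$ is the ray of $\tau$ outside $\s$, then
$D_i\cdot[V(\s)]$ is a positive multiple of $[V(\tau)]$, by (\ref{action}).
Induction on $\dim\tau$ shows that $[X]$ generates the module. The map
$p\mapsto p\cdot[X]$ thus identifies $Z_*(X)_\Q$ with a quotient ring of $R$.
Since $D\cdot[X]=[D]$, this ring has the stated property.
\end{proof}

\end{document}
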